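# Sharp adaptive estimation of the jump rate of a piecewise deterministic Markov process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ jumps of a one-dimensional piecewise deterministic Markov process. Krell and Schmisser estimated its jump rate adaptively with squared $L^2$ risk $O(n^{-2\alpha/(2\alpha+1)}\log^2 n)$, for smoothness $\alpha\ge1/2$ and a sufficiently smooth flow and jump kernel. We remove the logarithm, allow every $\alpha>0$, and require no smoothness of the kernel and only a $C^1$ flow. We also determine the exact local minimax constant over Sobolev balls of every real order and attain it with a single data-driven estimator. The proofs rest on the fact that a suitably selected subset of the jump locations is exactly a Poisson process. This also gives a risk bound without ergodicity and a bound on the Le Cam distance to a Poisson experiment.

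## 1. Setting and results

### 1.1 The model

We use the model of [KS]. The state space is $[0,\infty)$ or $(0,\infty)$. Between jumps the process follows a known increasing $C^1$ flow $\phi$. Put $g(y)=1/\partial_t\phi(y,0)$, a positive continuous function. The flow property gives $(\phi(z,\cdot)^{-1})'(y)=g(y)$.

Let $Z_0=z_0$, let $Y_k$ and $Z_k$ be the positions just before and after the $k$th jump, and let $\mathcal F_k=\sigma(Y_j,Z_j:j\le k)$. Given $\mathcal F_{k-1}$, the variable $Y_k$ has density
$$\lambda(y)g(y)\exp\Big(-\int_{Z_{k-1}}^y\lambda g\Big)\mathbf 1\{y\ge Z_{k-1}\}.\tag{1}$$
Then $Z_k$ is drawn from an unknown kernel $Q(Y_k,\cdot)$.

We observe $Z_0,Y_1,\dots,Y_n,Z_n$ and estimate $\lambda$ on $I=[i_1,i_2]\subset(0,\infty)$. The norms $\|\cdot\|$ and $\|\cdot\|_\infty$ are the $L^2$ and supremum norms on $I$. A *rate* is a measurable $\lambda\ge0$, bounded on $I$, for which (1) is a probability density from every starting point. Replacing a rate on $I$ by another bounded nonnegative function gives a rate.

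Define the number of passages through $y$ and its minimum by
$$R_n(y)=\sum_{k=1}^n\mathbf 1\{Z_{k-1}\le y\le Y_k\},\qquad M_n=\min_{y\in I}R_n(y).$$
Let $P_\lambda$ be the transition kernel of $(Z_k)$, and write $\|\mu\|_V=\int V\,d|\mu|$.

**Definition.** A family $\Lambda$ of rates is *regular* if there are a function $V\ge1$ and constants $A,B,d_*>0$, $\gamma\in(0,1)$ such that every $\lambda\in\Lambda$ satisfies:

- **(R1)** $\lambda\le B$ on $I$.
- **(R2)** $P_\lambda$ has an invariant law $\mu_\lambda$, and $\|P_\lambda^k(z,\cdot)-\mu_\lambda\|_V\le AV(z)\gamma^k$ for all $z$ and $k\ge0$.
- **(R3)** $d_\lambda(y):=\mathbb P_{Z_0\sim\mu_\lambda}(Z_0\le y\le Y_1)\ge d_*$ on $I$.

Assumptions A1–A3 of [KS] imply that $\{\lambda\}$ is regular. Their function $\mathbf D$ is $gd_\lambda$. Here is an explicit criterion.

**Proposition 1.** Suppose that $Q(y,[0,y])=1$ and $Q(y,[0,\kappa y])\ge\eta$ for all $y$, with $\kappa\in(0,1)$ and $\eta>0$. For any $a,q,l,B>0$, the rates satisfying
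$$\lambda(y)g(y)\ge aqy^{q-1}\ \ (y\ge i_1),\qquad \int_0^{i_1}\lambda g\le l,\qquad \|\lambda\|_\infty\le B$$
form a regular family.

These families contain the Hölder classes $\mathcal E(\mathfrak s,b,\alpha)$ of [KS]. They also cover bacterial growth with Beta-distributed division, which is simulated in [KS] but excluded by their explicit Assumption (S).

### 1.2 Previous results

Write $\beta=2\alpha/(2\alpha+1)$. To my knowledge, the best adaptive bound is that of Krell and Schmisser [KS, Theorem 8, Corollary 9 and Theorem 10]. Over $\mathcal E(\mathfrak s,b,\alpha)$ with $\alpha\ge1/2$, they obtain risk $O(n^{-\beta}\log^2n)$, and they give a lower bound of order $n^{-\beta}$.

Their estimator divides an estimator of the stationary density $\lambda gd_\lambda$ by an estimator of $gd_\lambda$. Its bias therefore depends on the smoothness of $gd_\lambda$. To control it, they assume Hölder regularity of the flow, of the components of $Q$, and of $\lambda$ on an interval that is in general larger than $I$.

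Earlier, Krell [K] obtained nearly optimal pointwise rates for deterministic jumps and known smoothness. More recently, Azaïs and Denis [AD] surveyed the subject and proved pointwise central limit theorems for kernel estimators. None of these papers gives an exact minimax constant.

Such constants are known for white noise [P, EP], regression [GN], and hazard estimation from independent truncated lifetimes [EC]. In our model each truncation level $Z_k$ is generated from the preceding observation.

### 1.3 New results

Let $k=\lfloor\alpha\rfloor+1$, and let $\mathcal B^\alpha(L)$ consist of the functions $f$ with
$$\inf_{F\in H^k(I)}\big(\|f-F\|+t^k\|F^{(k)}\|\big)\le Lt^\alpha\qquad(t>0).$$
Here $H^k$ is the $L^2$ Sobolev space. This $K$-functional is equivalent to the $k$th modulus of smoothness [DL, Chapter 6, Theorem 2.4]. Hence every bounded subset of the Besov space $B^\alpha_{2,\infty}(I)$, and in particular every Hölder ball, lies in some $\mathcal B^\alpha(L)$.

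Let $\mathcal T_K$ be the trigonometric polynomials on $I$ of degree at most $K$, and $\mathcal P_k$ the algebraic polynomials of degree at most $k$. Section 5 defines an estimator $\hat\lambda_n$ that uses only the data, $I$ and $g$.

**Theorem A (optimal rate).** Let $\alpha,L,B>0$.

(i) For every kernel $Q$, every $z_0$, every rate $\lambda\in\mathcal B^\alpha(L)$ with $\|\lambda\|_\infty\le B$, and all $n\ge3$, $m\ge1$,
$$\mathbb E_\lambda\big[\|\hat\lambda_n-\lambda\|^2\,\mathbf 1\{M_n\ge m\}\big]\le Cm^{-\beta}.$$
The constant depends only on $\alpha,L,B,I$ and $\min_Ig$. No recurrence or mixing is assumed.

(ii) If $\Lambda$ is regular, then
$$\sup_{\lambda\in\Lambda\cap\mathcal B^\alpha(L)}\mathbb E_\lambda\|\hat\lambda_n-\lambda\|^2\le Cn^{-\beta}.$$
Moreover, for each fixed $k$, uniformly over $\Lambda$ as $n\to\infty$,
$$\big(\mathbb E_\lambda\|\hat\lambda_n-\lambda\|^2\big)^{1/2}\le\min_{0\le K\le d_*n/2}\Big\{\operatorname{dist}(\lambda,\mathcal T_K+\mathcal P_k)^2+(1+o(1))\frac{2K\sigma^2(\lambda)}{|I|\,n}\Big\}^{1/2}+\frac{C\log n}{\sqrt n},$$
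where
$$\sigma^2(\lambda)=\int_I\frac{\lambda}{g\,d_\lambda}.$$

For the exact constant, let $\widehat F$ denote the unitary Fourier transform and put
$$[F]_\alpha^2=\int_{\mathbb R}|\xi|^{2\alpha}|\widehat F(\xi)|^2d\xi,\qquad |f|_\alpha=\inf\{[F]_\alpha:F\in H^\alpha(\mathbb R),\ F=f\text{ on }I\}.$$
No periodicity or boundary condition is imposed. For integer $\alpha$ we have $|f|_\alpha=\|f^{(\alpha)}\|$: extend $f$ by its Taylor polynomials of degree $\alpha-1$ at the endpoints and cut off at a scale tending to infinity. Define Pinsker's function
$$\Psi_L(u)=\big((2\alpha+1)L^2\big)^{1/(2\alpha+1)}\Big(\frac{\alpha u}{\pi(\alpha+1)}\Big)^{\beta}.$$

**Theorem B (exact constant).** Let $\alpha,L>0$.

(i) Let $\Lambda$ be regular with $\inf_\Lambda\sigma^2>0$. Let $f_0$ be a fixed function with $|f_0|_\alpha<\infty$, for example $f_0=0$. Then
$$\limsup_{n\to\infty}\ \sup_{\lambda\in\Lambda,\ |\lambda-f_0|_\alpha\le L}\ \frac{\mathbb E_\lambda\|\hat\lambda_n-\lambda\|^2}{\Psi_L(\sigma^2(\lambda)/n)}\le1.$$

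(ii) Let $\lambda_0$ be continuous and positive on $I$, with $\{\lambda_0\}$ regular. For all small $\delta>0$, the family
$$\Sigma_\delta=\{\lambda:\ \lambda=\lambda_0\text{ off }I,\ \|\lambda-\lambda_0\|_\infty\le\delta,\ |\lambda-\lambda_0|_\alpha\le L\}$$
is regular, and
$$\liminf_{n\to\infty}\ \inf_{\tilde\lambda_n}\ \sup_{\lambda\in\Sigma_\delta}\ \frac{\mathbb E_\lambda\|\tilde\lambda_n-\lambda\|^2}{\Psi_L(\sigma^2(\lambda)/n)}\ge1.$$
The infimum is over all estimators, including those that know $Q,\lambda_0,\alpha$ and $L$.

If $|\lambda_0|_\alpha<\infty$, the two bounds match on $\Sigma_\delta$. Thus $\hat\lambda_n$ is locally asymptotically minimax, constant included, simultaneously for all $\alpha$ and $L$. Knowing $Q$ would not improve the constant. For Hölder balls we obtain the optimal rate but do not identify the constant.

Theorem C in Section 7 compares the whole experiment with a Poisson experiment.

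**Normalization.** In Sections 3, 5 and 6 we use the affine coordinate in which $I=[0,1]$. With $\ell=|I|$, this replaces $g$ by $\ell g$, $\sigma^2$ by $\sigma^2/\ell^2$, and the squared Sobolev radius $L^2$ by $\ell^{2\alpha-1}L^2$. Both the loss and $\Psi_L(\sigma^2/n)$ are divided by $\ell$, so the statements are unaffected.

## 2. A Poisson process inside the trajectory

Let $r:I\to\{0,1,2,\dots\}$ be bounded, measurable and deterministic. We keep a jump at $y$ only if it occurs during one of the first $r(y)$ passages through $y$:
$$A_k=\{y\in I:R_{k-1}(y)<r(y)\},\qquad N^r=\sum_{k=1}^n\mathbf 1\{Y_k\in A_k\}\,\delta_{Y_k}.$$
Indexing randomness by the number of visits is an old idea for Markov chains [B]. Related constructions are soft local times [PT] and the local-time coupling of diffusions in [DR].

**Lemma 2.** Given the trajectory, let $N'$ be a Poisson process on $I$ with intensity $(r-R_n)_+\lambda g$. Then $N^r+N'$ is a Poisson process with intensity $r\lambda g$. It equals the observed process $N^r$ on the event $\{r\le R_n\text{ on }I\}$.

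*Proof.* Let $f\ge0$ be bounded, measurable and zero off $I$. Put $f_k=f\mathbf 1_{A_k}$ and
$$U_k=\exp\Big(-f_k(Y_k)+\int_{Z_{k-1}}^{Y_k}(1-e^{-f_k})\lambda g\Big).$$
The function $f_k$ is determined by $\mathcal F_{k-1}$. Multiplying the density (1) by $U_k$ gives the density (1) for the rate $e^{-f_k}\lambda$. Hence $\mathbb E[U_k\mid\mathcal F_{k-1}]=1$. Also,
$$\sum_{k=1}^n\mathbf 1_{A_k}(y)\mathbf 1\{Z_{k-1}\le y\le Y_k\}=r(y)\wedge R_n(y).\tag{2}$$
Conditioning on the trajectory and using $(r-R_n)_+=r-r\wedge R_n$, we get
$$\mathbb E\,e^{-\int f\,d(N^r+N')}=e^{-\int_I(1-e^{-f})r\lambda g}\ \mathbb E\prod_{k=1}^nU_k=e^{-\int_I(1-e^{-f})r\lambda g}.$$
This is the required Laplace functional. On $\{r\le R_n\}$ we have $N'=0$. ∎

The process $N'$ is used only in proofs.

## 3. Estimation from a Poisson process

In this section $N$ is a Poisson process on $I=[0,1]$ with intensity $\lambda w$, where $w=rg$ is known, $m=\min r\ge1$ and $0\le\lambda\le B$. Put $g_*=\min_Ig$ and $\tau=B/(g_*m)$, so that $\lambda/w\le\tau$.

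We use blockwise Stein shrinkage [EP, CT]. To handle the boundary, we add polynomials to the trigonometric system, as in [ES].

### 3.1 Construction

Let $p=\lceil\sqrt{\log(2m)}\rceil$, $K_0=0$ and $K_b=K_{b-1}+1+\lfloor K_{b-1}/p\rfloor$. Let $J$ be the first index with $K_J\ge m$. Then
$$(1+\tfrac1p)K_{b-1}\le K_b\le(1+\tfrac1p)(K_{b-1}+1),\qquad K_J\le2m,\qquad J\le Cp\log(2m).\tag{3}$$
With $\ominus$ denoting orthogonal difference, define
$$W_b=(\mathcal T_{K_b}\ominus\mathcal T_{K_{b-1}})\cap\mathcal P_p^\perp,\qquad H=(\mathcal T_{K_J}+\mathcal P_p)\ominus\bigoplus_{b=1}^JW_b,$$
and put $E_b=H\oplus W_1\oplus\dots\oplus W_b$ for $0\le b\le J$.

Each $W_b$ has codimension at most $p$ in its trigonometric block. For $b'>b$, the space $W_{b'}$ is orthogonal to $\mathcal T_{K_b}+\mathcal P_p$. Therefore
$$\dim H\le1+p+pJ,\qquad E_b\supset\mathcal T_{K_b}+\mathcal P_p.\tag{4}$$

For any of these spaces $W$, with orthonormal basis $(e_j)$, set
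$$\Theta_W=\sum_je_j^2,\qquad X_W=\sum_je_j\int\frac{e_j}{w}\,dN,\qquad \hat v_W=\int\frac{\Theta_W}{w^2}\,dN.$$
Since $W_b$ lies in a trigonometric block, $\Theta_{W_b}\le D_b:=2(K_b-K_{b-1})$. The estimator and its risk are
$$T(N,r)=X_H+\sum_{b=1}^J\Big(1-\frac{\hat v_{W_b}}{\|X_{W_b}\|^2}\Big)_+X_{W_b},\qquad \mathcal R(\lambda,r)=\mathbb E\|T(N,r)-\lambda\|^2.$$
A summand is zero if $X_{W_b}=0$.

### 3.2 An oracle inequality

Let $\Pi_b$ be the orthogonal projection onto $W_b$. For $c\in[0,1]^J$, define a seminorm by
$$\mathfrak b_c(f)^2=\sum_{b=1}^J(1-c_b)^2\|\Pi_bf\|^2+\operatorname{dist}(f,E_J)^2.$$

**Lemma 3.** If $u\ge\int_I\lambda/w$, then for every $c\in[0,1]^J$,
$$\mathcal R(\lambda,r)^{1/2}\le\Big(\mathfrak b_c(\lambda)^2+u\sum_bc_b^2D_b\Big)^{1/2}+C(B,g_*)\frac{\log(2m)}{\sqrt m}.$$

*Proof.* Fix a block and drop its index. Let $f=\Pi\lambda$. By Campbell's formula, $\mathbb EX=f$, and the coefficients of $X$ have covariance matrix $\Gamma_{ij}=\int e_ie_j\lambda/w$. This matrix has operator norm at most $\tau$. Its trace $v$ satisfies $v=\mathbb E\hat v\le Du$.

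Put $S=\|X\|^2$, $s=\mathbb ES=\|f\|^2+v$ and $\tau'=D/(g_*m)^2$. We may assume $s>0$, since otherwise the block contributes nothing. The formula for the cumulants of Poisson integrals gives
$$\operatorname{Var}\hat v=\int\frac{\Theta^2\lambda}{w^3}\le\tau'v,\qquad \operatorname{Var}\|X-f\|^2=2\operatorname{tr}\Gamma^2+\int\frac{\Theta^2\lambda}{w^3}\le(2\tau+\tau')v.$$
Since $S=\|f\|^2+2\langle f,X-f\rangle+\|X-f\|^2$, it follows that $\operatorname{Var}S\le(8\tau+2\tau')s$.

The best deterministic weight is $c^*=1-v/s$, and the weight used by $T$ is $\hat c=(1-\hat v/S)_+$. We bound $(\hat c-c^*)^2S$ on two events.

- On $\{S\ge s/2\}$ it is at most $2(\hat v-vS/s)^2/s$. The variable $\hat v-vS/s$ is centered, and $v/s\le1$.
- On $\{S<s/2\}$ it is at most $s/2$. This event has probability at most $4\operatorname{Var}S/s^2$.

Therefore
$$\mathbb E\|(\hat c-c^*)X\|^2\le\frac{4\operatorname{Var}\hat v+6\operatorname{Var}S}{s}\le48\tau+16\tau'.$$
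Let $T^*=X_H+\sum_bc_b^*X_{W_b}$. By orthogonality,
$$\mathbb E\|T-T^*\|^2\le48\tau J+\frac{32K_J}{(g_*m)^2},\qquad \mathbb E\|T^*-\lambda\|^2\le\tau\dim H+\mathfrak b_c(\lambda)^2+u\sum_bc_b^2D_b.$$
Minkowski's inequality, (3) and (4) finish the proof. ∎

### 3.3 The rate

**Lemma 4.** For $k\ge1$, $F\in H^k(I)$ and $K\ge0$,
$$\operatorname{dist}(F,\mathcal T_K+\mathcal P_k)\le(2\pi(K+1))^{-k}\|F^{(k)}\|.$$

*Proof.* Solving a triangular system, choose $q\in\mathcal P_k$ with $\int_0^1(F-q)^{(j)}=0$ for $1\le j\le k$. The derivatives of $F-q$ of orders $0,\dots,k-1$ then agree at $0$ and $1$. Since $q^{(k)}$ is constant, the Fourier coefficient of $F-q$ at $l\ne0$ is $(2\pi il)^{-k}$ times that of $F^{(k)}$. Apply Parseval's identity. ∎

Given $0\le K\le m$, let $b$ be the first index with $K_b\ge K$. In Lemma 3, give weight one to the blocks up to $b$ and zero to the others. By (3) and (4),
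$$\mathcal R(\lambda,r)^{1/2}\le\big\{\operatorname{dist}(\lambda,\mathcal T_K+\mathcal P_p)^2+2(1+\tfrac1p)Ku\big\}^{1/2}+\frac{C\log(2m)}{\sqrt m}.\tag{5}$$
If $\lambda\in\mathcal B^\alpha(L)$ and $p>\alpha$, Lemma 4 bounds the distance by $L(K+1)^{-\alpha}$. Taking $u=\tau$ and $K=\lfloor m^{1/(2\alpha+1)}\rfloor$ gives
$$\mathcal R(\lambda,r)\le C(\alpha,L,B,g_*)\,m^{-\beta}.\tag{6}$$
The finitely many $m$ with $p\le\alpha$ are covered by taking $K=0$.

### 3.4 The constant

Put
$$\Omega_L(u)=\Big(\frac{\pi(\alpha+1)(2\alpha+1)L^2}{\alpha u}\Big)^{1/(2\alpha+1)}.$$
For $\Omega=\Omega_L(u)$, direct computation gives
$$\Psi_L(u)=L^2\Omega^{-2\alpha}+\frac{u\Omega}{\pi}\int_0^1(1-t^\alpha)^2dt=\frac{u\Omega}{\pi}\int_0^1(1-t^\alpha)\,dt,\tag{7}$$
$$L^2=\frac{u\Omega^{2\alpha+1}}{\pi}\int_0^1(t^\alpha-t^{2\alpha})\,dt.\tag{8}$$

**Lemma 5.** Fix $f_0$ with $|f_0|_\alpha<\infty$. As $m\to\infty$,
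$$\mathcal R(\lambda,r)\le(1+o(1))\Psi_L(u).$$
This holds uniformly over $r$ with minimum $m$, over $0\le\lambda\le B$ with $|\lambda-f_0|_\alpha\le L$, and over $u\ge\int_I\lambda/w$ with $mu$ in a fixed compact subset of $(0,\infty)$.

*Proof.* Let $\Omega=\Omega_L(u)\asymp m^{1/(2\alpha+1)}$. Define a nonincreasing function by $c(\omega)=1$ for $\omega\le\sqrt\Omega$ and $c(\omega)=(1-(\omega/\Omega)^\alpha)_+$ otherwise. Put $\omega_b=2\pi(K_{b-1}+1)$ and $c_b=c(\omega_b)$ for $1\le b\le J+1$.

*Variance.* If $K_{b-1}<l\le K_b$, then (3) gives $\omega_b\ge2\pi l/(1+1/p)$. Hence
$$\sum_{b=1}^Jc_b^2D_b\le\frac{1+1/p}{\pi}\int_0^\infty c(\omega)^2d\omega=(1+o(1))\frac\Omega\pi\int_0^1(1-t^\alpha)^2dt.$$

*Bias.* Put $a_0=0$ and $a_b=(1-c_b)^2$. This sequence is nondecreasing, $a_{J+1}=1$ for large $m$, and
$$a_b\le(\omega_b/\Omega)^{2\alpha}\mathbf 1\{\omega_b>\sqrt\Omega\}.\tag{9}$$
Summation by parts gives
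$$\mathfrak b_c(f)^2=\sum_{b=1}^{J+1}(a_b-a_{b-1})\operatorname{dist}(f,E_{b-1})^2.\tag{10}$$
Fix $\rho\in(0,1)$ and an extension $F\in H^\alpha(\mathbb R)$ of $f$. Split $F$ at frequency $\rho\omega_b$, and apply Lemma 4 with $k=p$ to the low-frequency part. For $p\ge\alpha$, using (4),
$$\operatorname{dist}(f,E_{b-1})\le\Big(\int_{|\xi|>\rho\omega_b}|\widehat F|^2\Big)^{1/2}+\rho^{p-\alpha}\omega_b^{-\alpha}[F]_\alpha.$$
Telescoping and (9) show that
$$\sum_{b:\ \rho\omega_b<|\xi|}(a_b-a_{b-1})\le\Big(\frac{|\xi|}{\rho\Omega}\Big)^{2\alpha}\mathbf 1\{|\xi|>\rho\sqrt\Omega\}.$$
Minkowski's inequality in (10) now yields
$$\Omega^\alpha\mathfrak b_c(f)\le\rho^{-\alpha}\Big(\int_{|\xi|>\rho\sqrt\Omega}|\xi|^{2\alpha}|\widehat F|^2\Big)^{1/2}+\sqrt{J+1}\,\rho^{p-\alpha}[F]_\alpha.$$
Since $J\le Cp^3$, we have $\sqrt{J+1}\,\rho^{p-\alpha}\to0$.

For the fixed function $f_0$, the integral also tends to zero, so $\Omega^\alpha\mathfrak b_c(f_0)\to0$. For $f=\lambda-f_0$, taking the infimum over extensions gives $\Omega^\alpha\mathfrak b_c(f)\le(\rho^{-\alpha}+o(1))L$. As $\rho<1$ is arbitrary,
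$$\mathfrak b_c(\lambda)\le(1+o(1))L\Omega^{-\alpha}.$$
Apply Lemma 3 and (7). The remainder is negligible because $\log^2(2m)/m=o(m^{-\beta})$. ∎

## 4. Regular families

**Lemma 6.** In a regular family, put $\Delta_{j,k}=R_{j+k}-R_j-kd_\lambda$. Uniformly in $\lambda$, $j\ge0$, $k\ge1$, $y\in I$ and $\varepsilon\in(0,1)$,
$$|\mathbb E\Delta_{j,k}(y)|\le C,\qquad \mathbb E\Delta_{j,k}(y)^4\le Ck^2,\qquad \mathbb P(\|\Delta_{j,k}\|_\infty>k\varepsilon)\le Ck^{-2}\varepsilon^{-5}.$$

*Proof.* Condition (R2) implies $\sup_t\mathbb EV(Z_t)\le C$. Let $U$ be $\mathcal F_t$-measurable and $U'$ a function of $(Z_{i-1},Y_i)_{i\ge t+s}$, both bounded by one. The Markov property and (R2) give $|\operatorname{Cov}(U,U')|\le C\gamma^s$.

Let $\chi$ be any indicator function and $\xi_t=\chi(Z_{t-1},Y_t)-\mathbb E\chi(Z_{t-1},Y_t)$. For $t_1\le\dots\le t_4$ with largest consecutive gap $s$, splitting at that gap gives
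$$|\mathbb E\,\xi_{t_1}\xi_{t_2}\xi_{t_3}\xi_{t_4}|\le C\gamma^s+C\gamma^{t_2-t_1}\gamma^{t_4-t_3}.$$
A window of length $k$ contains at most $3k(s+1)^2$ such quadruples. So the sum of the $\xi_t$ over the window has fourth moment at most $Ck^2$. Also, $\mathbb E\chi(Z_{t-1},Y_t)$ is within $C\gamma^t$ of its stationary value. This proves the first two bounds, for any indicator.

For the third, write $\mathbf 1\{Z\le y\le Y\}=\mathbf 1\{Z\le y\}-\mathbf 1\{Y<y\}$. By monotonicity, the uniform deviation of each empirical distribution function is controlled, up to $\varepsilon/4$, by its deviations on $O(1/\varepsilon)$ open or closed half-lines ending at stationary quantiles. Apply the fourth-moment bound and a union bound. ∎

**Lemma 7.** Suppose $\{\lambda_0\}$ is regular and $\inf_I\lambda_0>0$. For small $\delta$, the rates equal to $\lambda_0$ off $I$ with $\|\lambda-\lambda_0\|_\infty\le\delta$ form a regular family, and $\|d_\lambda-d_{\lambda_0}\|_\infty\le C\delta$ on it.

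*Proof.* The ratio of the densities (1) for $\lambda$ and $\lambda_0$ is $1+O(\delta)$, uniformly. By (R2), $P_{\lambda_0}V\le CV$. So $P_\lambda-P_{\lambda_0}$ has operator norm $O(\delta)$ for $\|\cdot\|_V$.

Fix $k$ with $A\gamma^k\le1/4$. Then $P_{\lambda_0}^k$ contracts signed measures of total mass zero by the factor $1/4$. For small $\delta$, $P_\lambda^k$ contracts them by $1/2$. Banach's fixed point theorem gives (R2) with common constants, and
$$\|\mu_\lambda-\mu_{\lambda_0}\|_V\le2\|\mu_{\lambda_0}(P_\lambda^k-P_{\lambda_0}^k)\|_V\le C\delta.$$
The formula $d_\lambda(y)=\int_{z\le y}e^{-\int_z^y\lambda g}\mu_\lambda(dz)$ gives the last claim, and hence (R3). ∎

**Proof of Proposition 1.** We use Harris' theorem in the following form [HM, Theorems 1.2 and 1.3]. Suppose a kernel $P$ satisfies $PW\le\gamma_0W+K$, with $W\ge0$ and $\gamma_0\in(0,1)$. Suppose also that $P(z,\cdot)\ge c\nu$ on $\{W\le3K/(1-\gamma_0)\}$, for a probability $\nu$ and some $c>0$. Then (R2) holds with $V=1+W$ and constants depending only on $\gamma_0,K,c$.

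For $y\ge z\vee i_1$ we have
$$\mathbb P_z(Y_1>y)\le\exp\{-a(y^q-(z\vee i_1)^q)\}.$$
Thus $\mathbb E_zY_1^q\le z^q+i_1^q+1/a$. Put $W(z)=z^q$, $\gamma_0=1-\eta(1-\kappa^q)$ and $K=(i_1^q+1/a)/(1-\gamma_0)$. Then $P_\lambda^kW\le\gamma_0^kW+K$ for all $k$.

From any $z$, the event $Z_1\le\sqrt\kappa\,(z\vee i_1)$ has probability at least
$$c_1=\eta\big(1-\exp\{-a(\kappa^{-q/2}-1)i_1^q\}\big).$$
Hence, for some fixed $k$, we have $P_\lambda^k(z,[0,i_1])\ge c_1^k$ on $S=\{W\le3K/(1-\gamma_0)\}$.

For $z\le i_1$, we have $\mathbb P_z(Y_1\ge i_2)\ge c_2:=\exp(-l-B\int_Ig)$, and the density of $Y_1$ on $I$ is at least some $c_3>0$. Therefore
$$P_\lambda^{k+1}(z,\cdot)\ge c_1^kc_3\int_IQ(y,\cdot)\,dy\qquad(z\in S).$$
Harris' theorem for $P_\lambda^{k+1}$, together with the drift bound for the intermediate powers, gives (R2). Finally $\int W\,d\mu_\lambda\le K$, so $\mu_\lambda(S)\ge2/3$ and $d_\lambda\ge\frac23c_1^kc_2$ on $I$. ∎

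## 5. The estimator and the upper bounds

For $n\ge3$, let $\varepsilon_n=1/\log n$, $n'=\lfloor n\varepsilon_n\rfloor$ and $n''=n-n'$. Use the first $n'$ jumps to predict, conservatively, the number of later passages:
$$r^\sharp(y)=\Big\lfloor n''\Big(\frac{R_{n'}(y)}{n'}-2\varepsilon_n\Big)_+\Big\rfloor.$$
Let $N^\sharp$ be the process of Section 2 built from the last $n''$ jumps with $r=r^\sharp$, counting passages afresh from $Z_{n'}$. Consider the observable event
$$G=\{\max(1,M_n/2)\le r^\sharp\le R_n-R_{n'}\ \text{ on }I\}.$$
The estimator $\hat\lambda_n$ is the following function, clipped to $[0,\log n]$:

- $T(N^\sharp,r^\sharp)$ on $G$;
- $T(N^{\hat r},\hat r)$ on $G^c\cap\{M_n\ge1\}$, computed from all $n$ jumps with the constant $\hat r=2^{\lfloor\log_2M_n\rfloor}$;
- zero otherwise.

Given $\mathcal F_{n'}$, the function $r^\sharp$ is deterministic and the remaining data follow the same model. By Lemma 2, on $\{\min r^\sharp\ge1\}$,
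$$\mathbb E\big[\|T(N^\sharp,r^\sharp)-\lambda\|^2\mathbf 1_G\mid\mathcal F_{n'}\big]\le\mathcal R(\lambda,r^\sharp).\tag{11}$$

**Proof of Theorem A(i).** If $\log n<B$, the loss is at most $B^2$, and $\{M_n\ge m\}$ is empty unless $m\le n<e^B$. The claim is then immediate. Otherwise clipping does not increase the loss.

On $G\cap\{M_n\ge m\}$ we have $\min r^\sharp\ge\max(1,m/2)$. By (11) and (6), this event contributes at most $Cm^{-\beta}$.

On $G^c\cap\{M_n\ge m\}$, the number $\hat r$ is a power of two exceeding $m/2$, and $\hat r\le R_n$ on $I$. Apply Lemma 2 separately to each possible value. The contribution is at most
$$\sum_{j\ge0:\ 2^j>m/2}\mathcal R(\lambda,2^j)\le Cm^{-\beta}.\qquad∎$$

**Proof of Theorems A(ii) and B(i).** By Lemma 6, outside an event of probability $O(n^{-2}\log^7n)$,
$$\|R_{n'}/n'-d_\lambda\|_\infty\le\varepsilon_n,\qquad \|(R_n-R_{n'})/n''-d_\lambda\|_\infty\le\varepsilon_n.$$
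The first inequality defines an event in $\mathcal F_{n'}$. By (R3), it implies that $r=r^\sharp$ satisfies
$$(1-C\varepsilon_n)\,nd_\lambda\le r\le n.\tag{12}$$
The two inequalities together give $r^\sharp\le R_n-R_{n'}$. For large $n$ they also give $r^\sharp\ge1$ and $M_n\le n(d_\lambda+\varepsilon_n)\le2r^\sharp$, so $G$ holds.

For large $n$ the loss is at most $\log^2n$. Thus (11) yields
$$\mathbb E_\lambda\|\hat\lambda_n-\lambda\|^2\le\sup_{r\text{ satisfying (12)}}\mathcal R(\lambda,r)+\frac Cn.$$
For such $r$ and large $n$,
$$\frac{d_*n}2\le\min r\le n,\qquad \int_I\frac{\lambda}{rg}\le u:=\frac{\sigma^2(\lambda)}{(1-C\varepsilon_n)n}.$$
Now (6) and (5) give Theorem A(ii), and Lemma 5 gives Theorem B(i). ∎

## 6. The lower bound

### 6.1 A van Trees inequality

We use the van Trees method [GL] and prove the version we need. Let $\psi_j$ be finitely many bounded functions vanishing off $I$. Put $f_\theta=\sum_j\theta_j\psi_j$ and $\lambda_\theta=\lambda_0+f_\theta$. Let $q^2$ be a prior density, where $q\ge0$ is Lipschitz and has compact support in $\{\theta:\|f_\theta\|_\infty<\inf_I\lambda_0\}$.

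The likelihood with respect to $\mathbb P_{\lambda_0}$ does not involve $Q$:
$$\mathcal L_\theta=\prod_{k\le n:\ Y_k\in I}\frac{\lambda_\theta(Y_k)}{\lambda_0(Y_k)}\ \exp\Big(-\int_If_\theta\,gR_n\Big).$$
For fixed $n$, it and its first two derivatives are bounded near the support of $q$. By (1), the Fisher information in a direction $c$ is
$$\mathcal I_\theta(c)=-\mathbb E_\theta\partial_c^2\log\mathcal L_\theta=\mathbb E_\theta\sum_{k\le n:\ Y_k\in I}\frac{f_c(Y_k)^2}{\lambda_\theta(Y_k)^2}=\int_I\frac{f_c^2\,g\,\mathbb E_\theta R_n}{\lambda_\theta}.\tag{13}$$

**Lemma 8.** Suppose that $b_j>0$ and, for all $c$,
$$\int\mathcal I_\theta(c)q^2d\theta+4\int(\partial_cq)^2d\theta\le\sum_jb_jc_j^2.\tag{14}$$
Then every estimator has Bayes risk at least $\sum_j\|\psi_j\|^2/b_j$.

*Proof.* By clipping, we may assume that the estimator $\tilde\lambda$ is bounded. For fixed $y$, integration by parts gives
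$$\int\mathbb E_{\lambda_0}\big[(\tilde\lambda(y)-\lambda_\theta(y))\,\partial_c(\mathcal L_\theta q^2)\big]d\theta=f_c(y).$$
Under the joint law, the second moment of $\partial_c\log(\mathcal L_\theta q^2)$ is at most the left side of (14), because the likelihood score is centered. Take $c_j=\psi_j(y)/b_j$. By Cauchy–Schwarz, the Bayes squared error at $y$ is at least $\sum_j\psi_j(y)^2/b_j$. Integrate over $y$. ∎

This lemma also recovers the lower rate over Hölder balls. Take $k=\lceil n^{1/(2\alpha+1)}\rceil$ and $\psi_j(y)=k^{-\alpha}\psi(ky-j)$ for $0\le j<k$, with a small nonzero $\psi\in C_c^\infty(0,1)$. Take for $q$ a product of copies of a smooth function supported in $[-1,1]$. Since $R_n\le n$, (14) holds with $b_j=C$, and the Bayes risk is at least a constant times $n^{-\beta}$.

### 6.2 Proof of Theorem B(ii)

Regularity of $\Sigma_\delta$ follows from Lemma 7. Fix a small $\varepsilon>0$. We may decrease $\delta$ depending on $\varepsilon$, since this only decreases the supremum. Constants in Steps 1–3 may depend on $\varepsilon$ and $\delta$.

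**Step 1: the basis.** The function $\lambda_0/(gd_{\lambda_0})$ is Riemann integrable, because $d_{\lambda_0}$ is a difference of monotone functions and is bounded below. So there is a real $h\in C_c^\infty(0,1)$ with
$$h^2\le\frac{\lambda_0}{gd_{\lambda_0}},\qquad \|h\|^2\ge(1-\varepsilon)\sigma^2(\lambda_0).$$
By Lemmas 6 and 7, for small $\delta$ and large $n$, all $\lambda\in\Sigma_\delta$ satisfy
$$h^2g\,\mathbb E_\lambda R_n/\lambda\le(1+\varepsilon)n,\qquad \sigma^2(\lambda)\le(1+\varepsilon)\sigma^2(\lambda_0).\tag{15}$$

Put $u=\|h\|^2/n$, $L'=(1-\varepsilon)L$ and $\Omega=\Omega_{L'}(u)$, so that $\Omega^{2\alpha+1}\asymp n$. We use the indices $j\in\mathbb Z$ for which $t_j:=2\pi|j|/\Omega$ lies in $[\varepsilon,1)$. For $j>0$, let $\varphi_j(y)=\sqrt2\cos2\pi jy$ and $\varphi_{-j}(y)=\sqrt2\sin2\pi jy$. Set $\psi_j=h\varphi_j$, extended by zero.

By (13), (15) and orthonormality of the $\varphi_j$,
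$$\mathcal I_\theta(c)\le(1+\varepsilon)n|c|^2\qquad\text{whenever }\lambda_\theta\in\Sigma_\delta.\tag{16}$$
Uniformly in these indices,
$$\|\psi_j\|^2+\|\psi_{-j}\|^2=2\|h\|^2,\tag{17}$$
$$[\psi_j]_\alpha^2+[\psi_{-j}]_\alpha^2=2\int|\xi+2\pi j|^{2\alpha}|\widehat h(\xi)|^2d\xi=(2+o(1))\|h\|^2(t_j\Omega)^{2\alpha}.\tag{18}$$

Leibniz's rule gives $\|f_\theta^{(k)}\|\le C_k\Omega^k|\theta|$ for every integer $k\ge0$. For $k\ge\alpha$ we have $|\xi|^{2\alpha}\le\Omega^{2\alpha}(1+|\xi/\Omega|^{2k})$. These facts give the first bound below, and Cauchy–Schwarz gives the second:
$$[f_\theta]_\alpha\le C\Omega^\alpha|\theta|,\qquad \|f_\theta\|_\infty\le C\Omega^{1/2}|\theta|.\tag{19}$$

**Step 2: a product prior.** Choose an even nonnegative $q_0\in C_c^\infty(\mathbb R)$ with
$$\int q_0^2=\int x^2q_0(x)^2dx=1,\qquad 4\int(q_0')^2\le1+\varepsilon.$$
Such a function is obtained by smoothly truncating and rescaling the square root of a Gaussian density. Let the $\zeta_j$ be independent with density $q_0^2$, and set
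$$\theta_j=s_j\zeta_j,\qquad s_j^2=(t_j^{-\alpha}-1)/n\le C/n.$$
Write $q_1^2$ for the density of $\theta$. Then
$$4\int(\partial_cq_1)^2d\theta\le(1+\varepsilon)\sum_jc_j^2/s_j^2.\tag{20}$$

We claim that, with prior probability tending to one,
$$[f_\theta]_\alpha\le(L+L')/2,\qquad \|f_\theta\|_\infty\le\delta/2.\tag{21}$$

Write $[f_\theta]_\alpha^2=\zeta^\top\Gamma\zeta$, with $\Gamma$ positive semidefinite. Its mean is $\operatorname{tr}\Gamma$. By (18), Riemann summation and (8),
$$\operatorname{tr}\Gamma=(1+o(1))\frac{u\Omega^{2\alpha+1}}\pi\int_\varepsilon^1(t^\alpha-t^{2\alpha})\,dt\le(1+o(1))L'^2.$$
By (19), $\Gamma$ has operator norm $O(\Omega^{2\alpha}/n)=o(1)$. Hence $\operatorname{Var}(\zeta^\top\Gamma\zeta)\le C\operatorname{tr}\Gamma^2\to0$. This proves the first part of (21).

For each $y$, Hoeffding's inequality gives
$$\mathbb P(|f_\theta(y)|>\delta/4)\le2e^{-n/(C\Omega)},$$
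where $n/\Omega\asymp n^\beta$. Deterministically, $\|f_\theta'\|_\infty\le C\Omega^2n^{-1/2}=o(n^2)$. A union bound over a grid of mesh $n^{-2}$ proves the second part.

**Step 3: restricting the prior to $\Sigma_\delta$.** Choose fixed Lipschitz functions $\chi_1,\chi_2$ with values in $[0,1]$ such that:

- $\chi_1=1$ on $[0,(L+L')/2]$ and $\chi_1=0$ on $[L,\infty)$;
- $\chi_2=1$ on $[0,\delta/2]$ and $\chi_2=0$ on $[\delta,\infty)$.

Put
$$\chi(\theta)=\chi_1([f_\theta]_\alpha)\,\chi_2(\|f_\theta\|_\infty),\qquad q=\frac{\chi q_1}{(\int\chi^2q_1^2)^{1/2}}.$$
On the support of $q$ we have $\lambda_\theta\in\Sigma_\delta$. By (21), the denominator tends to one. By (19), $\chi$ has Lipschitz constant $O(\Omega^\alpha+\Omega^{1/2})=o(\sqrt n)$. Hence, uniformly in $c$,
$$\|\partial_cq\|_{L^2(d\theta)}\le(1+o(1))\|\partial_cq_1\|_{L^2(d\theta)}+o(\sqrt n)\,|c|.$$
Together with (16) and (20), this shows that (14) holds for large $n$ with
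$$b_j=(1+2\varepsilon)(n+s_j^{-2})=\frac{(1+2\varepsilon)n}{1-t_j^\alpha}.$$

**Step 4: conclusion.** By Lemma 8 and (17), every estimator has maximal risk over $\Sigma_\delta$ at least
$$\frac{u}{1+2\varepsilon}\sum_j(1-t_j^\alpha)=\frac{1+o(1)}{1+2\varepsilon}\,\frac{u\Omega}\pi\int_\varepsilon^1(1-t^\alpha)\,dt.$$
By (7), this is at least $(1-C_\alpha\varepsilon-o(1))\Psi_{L'}(u)$, where $C_\alpha$ depends only on $\alpha$. The choice of $h$ and (15) give
$$\Psi_{L'}(u)\ge(1-C_\alpha\varepsilon)\sup_{\lambda\in\Sigma_\delta}\Psi_L(\sigma^2(\lambda)/n).$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## 7. Comparison with a Poisson experiment

Lemma 2 also applies to decision problems other than $L^2$ estimation. The following argument is modeled on the one for diffusions in [DR]. We normalize total variation, and hence the Le Cam distance $\Delta$, to take values in $[0,1]$.

**Theorem C.** Fix $Q$, $z_0$ and a function $r$ as in Section 2. Let $\Lambda\ni\lambda_0$ be a family of rates that agree off $I$ and are at least $b>0$ on $I$. Let $\mathcal E_n$ be the experiment of observing $n$ jumps. Let $\mathcal G_r$ be that of observing a Poisson process with intensity $r\lambda g$ on $I$. Then
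$$\Delta(\mathcal E_n,\mathcal G_r)^2\le\frac1{2b}\sup_{\lambda\in\Lambda}\int_I\mathbb E_\lambda|R_n-r|\,(\lambda-\lambda_0)^2g.$$

*Proof.* Define two laws for a pair consisting of a trajectory and a point process $N'$.

- Under $\mathbb A_\lambda$, the trajectory has rate $\lambda$, and $N'$ is conditionally Poisson with intensity $(r-R_n)_+\lambda_0g$.
- Under $\mathbb B_\lambda$, step $k$ uses the rate $\lambda$ on $A_k$ and $\lambda_0$ elsewhere, and $N'$ is conditionally Poisson with intensity $(r-R_n)_+\lambda g$.

The family $(\mathbb A_\lambda)$ is equivalent to $\mathcal E_n$, because the conditional law of $N'$ does not depend on $\lambda$. By (2),
$$\frac{d\mathbb B_\lambda}{d\mathbb B_{\lambda_0}}=\exp\Big(\int_I\log\frac\lambda{\lambda_0}\,d(N^r+N')-\int_I(\lambda-\lambda_0)rg\Big).$$
So $N^r+N'$ is sufficient for $(\mathbb B_\lambda)$. Under $\mathbb B_{\lambda_0}$ it is Poisson with intensity $r\lambda_0g$, by Lemma 2. The displayed likelihood then shows that under $\mathbb B_\lambda$ it is Poisson with intensity $r\lambda g$. Hence $(\mathbb B_\lambda)$ is equivalent to $\mathcal G_r$.

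Put $\mathrm{kl}(x,y)=x\log(x/y)-x+y\le(x-y)^2/y$. The chain rule for relative entropy, (1) and (2) give
$$\mathrm{KL}(\mathbb A_\lambda,\mathbb B_\lambda)=\int_I\big[\mathbb E_\lambda(R_n-r)_+\,\mathrm{kl}(\lambda,\lambda_0)+\mathbb E_\lambda(r-R_n)_+\,\mathrm{kl}(\lambda_0,\lambda)\big]g.$$
The inequality $\mathrm{TV}^2\le\mathrm{KL}/2$ finishes the proof. ∎

For subsets $\Lambda_n\ni\lambda_0$ of a regular family of this kind, take $r=\lfloor nd_{\lambda_0}\rfloor$. By Lemma 6, the two experiments are asymptotically equivalent whenever
$$\sup_{\lambda\in\Lambda_n}\big(\sqrt n+n\|d_\lambda-d_{\lambda_0}\|_\infty\big)\|\lambda-\lambda_0\|^2\longrightarrow0.$$
By Lemma 7, this holds in particular if $\sup_{\Lambda_n}\|\lambda-\lambda_0\|_\infty=o(n^{-1/3})$.
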